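\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Them}{Theorem}[section]
\newtheorem{Lem}[Them]{Lemma}
\newtheorem{Cor}[Them]{Corollary}
\newtheorem{Prop}[Them]{Proposition}
\newtheorem{Defi}[Them]{Definition}
\numberwithin{equation}{section}

\newcommand{\RB}{\mathbb{R}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{Convex polytopes with prescribed polyhedral harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The functions having the mean value property on the $k$-skeleton of a
polytope in $\RB^n$ form a finite-dimensional space of polynomials.
In this article, we determine all spaces that arise in this way.
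For spaces of harmonic polynomials, the $n+1$ spaces attached to one
convex polytope can be prescribed independently.
This solves a problem of Iwasaki: in every dimension there are convex
polytopes tending to the ball whose spaces increase and exhaust the
harmonic polynomials. The $t$-th polytope has the mean value property up
to degree $t$ on all of its skeleta, and has $O(t^{n-1})$ faces.
We show that this order is optimal.
\end{abstract}

\section{Introduction}

Let $n\geq2$, let $S=\RB[x_1,\dots,x_n]$, and let $S_m$ be the space of
forms of degree $m$. Put $q=x_1^2+\dots+x_n^2$, so that $q(\partial)$ is
the Laplacian. We write $\Harm$ for the space of harmonic polynomials,
$\Harm_m=\Harm\cap S_m$, and $\Harm_{\leq t}=\bigoplus_{m\leq t}\Harm_m$.
The closed unit ball is $B$ and its boundary is $\SB$.
A polytope $P$ is a finite union of $n$-dimensional convex polytopes in
$\RB^n$. For $0\leq k\leq n$, let $P(k)$ be the union of its
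$k$-dimensional faces and $\mu_k$ the $k$-dimensional volume on $P(k)$.
In particular, $P(n)=P$, and $\mu_0$ counts the vertices.

\begin{Defi}
A continuous function $f$ on $\RB^n$ is {\bf $P(k)$-harmonic} if
$$
f(x)=\frac{1}{\mu_k(P(k))}\int_{P(k)}f(x+ry)\,d\mu_k(y)
\qquad(x\in\RB^n,\ r>0).
$$
The space of these functions is denoted by $\HC_{P(k)}$.
\end{Defi}

The study of these spaces goes back to work on regular polygons, such as
Walsh \cite{Wal}. Friedman and Littman \cite{FL} expressed the mean value
property by differential equations, and Iwasaki \cite{Iwa1} proved that
$\HC_{P(k)}$ is always a finite-dimensional space of polynomials.
Computations of the space have mostly relied on a reflection group $W$ of
symmetries. Flatto and Wiener \cite{FW} treated the orbits of $W$ by means
of canonical systems of basic invariants, for which Nakashima and Tsujie
\cite{NT} later found formulas valid in every type. For a regular convex
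polytope centered at the origin, $\HC_{P(k)}$ is the space of
$W$-harmonic polynomials for every $k$ (see \cite{Iwa2,IKM}).
Hasui and Iwasaki \cite{HI} found three-dimensional examples in which it
is strictly larger.

In the plane, the regular $m$-gons tend to the disk, and their spaces
increase to $\Harm$. In the survey \cite{Iwa2}, Iwasaki asked for the
analogue in higher dimensions: is there a sequence of polytopes
approximating $B$ whose spaces of polyhedral harmonic functions exhaust
$\Harm$? For $n\geq3$, no family of symmetry groups can take over the role
of the dihedral groups. For $k=0$ one can use the convex hulls of spherical
$t$-designs. These exist by Seymour and Zaslavsky \cite{SZ}, and with
$O(t^{n-1})$ points by Bondarenko, Radchenko and Viazovska \cite{BRV}.
Designs do not control the skeleta of positive dimension, and to our
knowledge the problem has remained open for them. The closest results we
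know are those of Ehler \cite{Ehl}, who constructed design curves of
optimal length, and of An \cite{An}, who studied polytopes whose facet
normals form a design.

In this article, we determine which spaces have the form $\HC_{P(k)}$.
They are exactly the finite-dimensional solution spaces of systems
$$
g_m(\partial)f=0\qquad(m=1,2,3,\dots),
$$
where $g_m\in S_m$ may be zero and $g_2$ is positive definite
(Theorem \ref{general}). If $n+1$ such spaces $H_0,\dots,H_n$ consist of
harmonic polynomials, then a single convex polytope satisfies
$\HC_{P(k)}=H_k$ for all $k$ (Theorem \ref{classification}).
A finite group of symmetries can be imposed as well.

Iwasaki's problem then has an affirmative answer in every dimension
(Theorem \ref{exhaustion}). There are convex polytopes $P_t$ and spaces
$H_1\subseteq H_2\subseteq\cdots$ with
$$
\Harm_{\leq t}\subseteq H_t=\HC_{P_t(0)}=\HC_{P_t(1)}=\dots=\HC_{P_t(n)}
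\subseteq\Harm.
$$
The polytope $P_t$ has $O(t^{n-1})$ faces, and its Hausdorff distance from
$B$ is $O(t^{-2})$. The number of faces has the smallest possible order,
already for $k=0$ alone and for $k=n$ alone. For $k=n$ the approach to a
ball at the rate $t^{-2}$ is forced (Theorem \ref{optimal}).
This last fact is a finite-degree form, for convex bodies, of Kuran's
characterization of balls \cite{Kur}; see \cite{CFLZ} for stability when
all harmonic functions are tested.

Our topological argument is modeled on \cite{BRV}, and locally adjustable
lengths are combined with Brouwer's theorem in \cite{Ehl}.
The difficulty here is that all skeleta of a convex polytope move together.
Given harmonic polynomials $h_0,\dots,h_n$, we build a polytope which,
for each $k$, is biased toward the region where $h_k$ is positive.
Shallow cuts of two different sizes separate the solid from its boundary,
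and nearly degenerate stacked simplices separate the lower skeleta.

\section{Characterization by harmonic moments}

We use the inner product $\langle f,g\rangle=f(\partial)g|_{x=0}$ on $S$.
For a homogeneous ideal $I$, the space
$$
I^{\perp}=\{f\in S\mid g(\partial)f=0\text{ for all }g\in I\}
$$
is the orthogonal complement of $I$, and it determines $I$.
In particular, $S_m$ is the orthogonal sum of $\Harm_m$ and $qS_{m-2}$.
For a finite positive measure $\mu$ with compact support, put
$$
\tau_m(x)=\int(x\cdot y)^m\,d\mu(y),\qquad I(\mu)=(\tau_1,\tau_2,\dots).
$$
Since $(y\cdot\partial)^mh=m!\,h(y)$ for $h\in S_m$, we have
\begin{align}\label{pairing}
\langle\tau_m,h\rangle=m!\int h\,d\mu\qquad(h\in S_m).
\end{align}
By \cite[Theorem 1.1]{Iwa1}, $\HC_{P(k)}$ is a finite-dimensional subspace
of $S$. Taylor's formula therefore gives
\begin{align}\label{pde}
\HC_{P(k)}=I(\mu_k)^{\perp}.
\end{align}
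The form $\tau_2$ of $\mu_k$ is positive definite, since $P(k)$ does not
lie in a hyperplane.

From now on $G\subset O(n)$ is a fixed finite group, possibly trivial.

\begin{Defi}
A subspace $H\subset S$ is {\bf $G$-admissible} if it is
finite-dimensional and $H=(g_1,g_2,\dots)^{\perp}$ for some
$g_m\in S_m^G$ with $g_2=q$.
\end{Defi}

\begin{Lem}\label{necessary}
If $P$ is $G$-invariant and $\HC_{P(k)}\subseteq\Harm$, then $\HC_{P(k)}$
is $G$-admissible.
\end{Lem}
\begin{proof}
The forms $\tau_m$ are invariant, and $q\in I(\mu_k)$ by \eqref{pde}.
Thus $q=a\tau_2+l\tau_1$ with $a\in\RB$ and $l\in S_1$.
As $q$ has no real linear factor, $a\neq0$. Hence $q$ can replace $\tau_2$
among the generators.
\end{proof}

Let $\EC_t=\{h\in\Harm_{\leq t}\mid h(0)=0\}$. Its elements have integral
zero over $\SB$ and over $B$.

\begin{Lem}\label{reduction}
Let $H$ be $G$-admissible, and suppose that its elements have degree less
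than $t$, where $t\geq2$. There is a linear functional $\ell$ on $\EC_t^G$
with the following property. If $\mu$ is $G$-invariant, is not concentrated
at $0$, and for some $\epsilon>0$ satisfies
$$
\int h\,d\mu=\epsilon\,\ell(h)\qquad(h\in\EC_t^G),
$$
then $I(\mu)^{\perp}=H$.
\end{Lem}
\begin{proof}
Write $H=I^{\perp}$ with $I=(g_1,q,g_3,\dots)$. Let $Y_m$ be the harmonic
component of $g_m$, so that $Y_2=0$, and put
$\ell(h)=\sum_{m\leq t}\langle Y_m,h\rangle/m!$.
The harmonic component of $\tau_m$ is invariant, so by \eqref{pairing} it
equals $\epsilon Y_m$ for $m\leq t$. In particular, $\tau_2$ is a nonzero
multiple of $q$. Hence $I(\mu)$ and $I$ agree in degrees at most $t$.
Since $S_t\subset I$, they are equal.
\end{proof}

\section{Discrete estimates}

Put $d=n-1$. The letters $c$ and $C$ stand for positive constants that
depend only on $n$ and $G$. We write $\|f\|=\int_{\SB}|f|\,d\omega$.
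The symbols $\dist$ and $\nabla$ refer to the sphere, while $\partial f$
is the Euclidean gradient. The operators
$$
E=\sum_a x_a\partial_a,\qquad L_{ab}=x_a\partial_b-x_b\partial_a
$$
preserve $\EC_t$ and $\Harm_{\leq t}$. The vector $Lh=(L_{ab}h)_{a<b}$
satisfies $|Lh|=|\nabla h|$ on $\SB$, and Poincar\'e's inequality reads
\begin{align}\label{poincare}
\|h\|\leq C\|Lh\|\qquad(h\in\EC_t).
\end{align}
The next three lemmas are of Marcinkiewicz--Zygmund type
(compare \cite{MNW}). We prove them because we need points off the sphere.

\begin{Lem}\label{bernstein}
Let $t\geq1$, $h\in\Harm_{\leq t}$ and $h_s(x)=h(e^sx)$. Then
$\|Eh\|\leq5nt\|h\|$. Moreover, $\|h_s\|\leq\|h\|$ for $s\leq0$, and
$\|h_s\|\leq e^{5nts}\|h\|$ for $s\geq0$.
\end{Lem}
\begin{proof}
The bound for $s\leq0$ holds because $|h|$ is subharmonic.
Bernstein's inequality in $L^1$ \cite[Chap.~X]{Zyg}, applied on the orbits
of the rotations generated by $L_{ab}$, gives $\|L_{ab}h\|\leq t\|h\|$.
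Since $h$ is harmonic, $E(E+n-2)h=-\sum_{a<b}L_{ab}^2h$. Thus
$\|E^2h\|\leq n^2t^2\|h\|+n\|Eh\|$. For $s>0$, the formula
$$
h_{-s}=h-sEh+\int_0^s(s-a)(E^2h)_{-a}\,da
$$
gives $s\|Eh\|\leq2\|h\|+\frac12s^2\|E^2h\|$. Taking $s=1/(nt)$, we obtain
the first assertion. The last one follows from $h_s=e^{sE}h$.
\end{proof}

Let $\delta=\kappa/t$, where $\kappa>0$ is small in terms of $n$ and $G$.

\begin{Lem}\label{sites}
There is a finite $G$-invariant set $\{p_i\}\subset\SB$ on which $G$ acts
freely, such that $\dist(p_i,p_j)\geq\delta$ for $i\neq j$ and every point
of $\SB$ lies within $C_0\delta$ of some $p_i$. Here $C_0$ depends only on
$n$ and $G$.
\end{Lem}
\begin{proof}
Call $y\in\SB$ good if $\dist(gy,y)\geq\delta$ for all $g\in G\setminus\{1\}$.
The other points lie in at most $|G|$ slabs of width $C\delta$ around
hyperplanes through $0$. These slabs cover a proportion at most $C/a$ of a
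cap of radius $a\delta$. For a large constant $a$, every such cap thus
contains a good point. Take a maximal $G$-invariant $\delta$-separated set
of good points.
\end{proof}

We call the $p_i$ the {\bf sites}. There are at most $C\delta^{-d}$ of them.
The Voronoi cell $R_i\subset\SB$ of $p_i$ has measure
$c\delta^d\leq|R_i|\leq C\delta^d$. Let $D_i$ be the Euclidean ball with
center $p_i$ and radius $(2C_0+2)\delta$; we assume that this radius is at
most $1/t$. Put
$$
|f|_i=\sup_{D_i}|f|,\qquad\osc_if=\sup_{x\in D_i}|f(x)-f(p_i)|.
$$

\begin{Lem}\label{MZ}
For $h\in\EC_t$ we have the following:
\begin{enumerate}
\item[$(1)$] $\delta^d\sum|h|_i\leq C\|h\|$, \
$\delta^d\sum|\partial h|_i\leq Ct\|h\|$, \
$\delta^d\sum\osc_ih\leq C\kappa\|h\|$,
\item[$(2)$] $\delta^d\sum h(p_i)^{+}\geq c\|h\|$ \ and \
$\delta^d\sum|Lh(p_i)|\geq c\|Lh\|$.
\end{enumerate}
The estimates $(1)$ also hold with $Lh$ in place of $h$.
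\end{Lem}
\begin{proof}
By Lemma \ref{bernstein}, the integral of $|h|$ over the shell
$\bigl||x|-1\bigr|\leq2/t$ is at most $Ct^{-1}\|h\|$. The interior
estimates for harmonic functions bound $|h|_i$ and $t^{-1}|\partial h|_i$
by $Ct^n\int_{|x-p_i|\leq2/t}|h|$. Each point lies in at most
$C(t\delta)^{-d}$ of these balls. This proves the first two estimates in
$(1)$, and the third follows from the second. They apply to each component
of $Lh$. Next,
$$
\tfrac12\|h\|=\int_{\SB}h^{+}\leq\sum|R_i|\bigl(h(p_i)^{+}+\osc_ih\bigr)
\leq C\delta^d\sum h(p_i)^{+}+C\kappa\|h\|.
$$
For small $\kappa$ this gives the first part of $(2)$. The second is proved
in the same way.
\end{proof}

\begin{Lem}\label{weights}
We have the following:
\begin{enumerate}
\item[$(1)$] There are $G$-invariant weights $c\leq w_i\leq C$ such that
$\sum w_ih(p_i)=0$ for all $h\in\EC_t$.
\item[$(2)$] If the real numbers $a_i$ are $G$-invariant and
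$\sum a_i\in|G|\mathbb{Z}$, then there are $G$-invariant integers $m_i$
such that $|m_i-a_i|\leq C$ and
$$
\Bigl|\sum(m_i-a_i)h(p_i)\Bigr|\leq C\delta^{1-d}\|Lh\|
\qquad(h\in\EC_t^G).
$$
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Since $\int_{\SB}h=0$, Lemma \ref{MZ} gives, for small $\kappa$,
$$
\Bigl|\sum|R_i|h(p_i)\Bigr|\leq C\kappa\|h\|\leq\tfrac12\sum|R_i|\,|h(p_i)|.
$$
By the Hahn--Banach theorem there are numbers $|\epsilon_i|\leq\frac12$
with $\sum(1-\epsilon_i)|R_i|h(p_i)=0$ for all $h\in\EC_t$.
Average $\delta^{-d}(1-\epsilon_i)|R_i|$ over $G$.

(2) Join two orbits of sites if they have representatives whose cells meet.
This graph is connected and has degrees at most $C$. Choose a rooted
spanning tree. For an orbit $i$, let $s_i$ be the sum of $a_j$ over $i$ and
its descendants, and put
$$
m_i=\lfloor s_i\rfloor-\sum_{j\text{ a child of }i}\lfloor s_j\rfloor.
$$
The value of $s_i$ at the root is an integer. Let $\{s\}$ be the fractional
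part of $s$, and $j^-$ the parent of $j$. Then $|m_i-a_i|\leq C$, and,
summing over orbits,
$$
\sum_i(a_i-m_i)h(p_i)=\sum_{j\neq\text{root}}\{s_j\}\bigl(h(p_j)-h(p_{j^-})\bigr).
$$
The $j$-th term is at most $C\delta|Lh|_j$ in absolute value.
Now apply Lemma \ref{MZ} (1).
\end{proof}

Our replacement for the indicator of positivity is
$\chi(x)=1/(1+e^{-x/\kappa})\in(0,1)$. We have $\chi(x)\geq\frac12$ for
$x\geq0$, and $|x|\chi(x)\leq\kappa$ for $x\leq0$. Let $h\in\EC_t$ with
$\|h\|=1$, let $1\leq j\leq n$, and let $0<y\leq y_i\leq y'$.
Lemma \ref{MZ} (2) then gives
\begin{align}\label{bias}
\delta^d\sum y_i\,\chi(h(p_i))^j\,h(p_i)\geq cy-Cy'\kappa.
\end{align}

\section{Construction}

Fix $t\geq1$. A convex polytope $P$ defines linear functionals
$\Psi_0(P),\dots,\Psi_n(P)$ on $\EC_t^G$ by
\begin{align*}
\Psi_k(P)(h)&=\int_{P(k)}h\,d\mu_k\qquad(k\neq d),\\
\Psi_d(P)(h)&=\int_{P(d)}h\,d\mu_d-\int_P(E+d)h\,dx.
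\end{align*}
The last integral is subtracted because, near the ball, it agrees with the
boundary integral to first order. Put $\|h\|_0=\|Lh\|$ and $\|h\|_k=\|h\|$
for $k\geq1$. These are norms on $\EC_t^G$. Let
$$
\KC=\{\hb=(h_0,\dots,h_n)\in(\EC_t^G)^{n+1}\mid
\|h_k\|_k\leq1\text{ for all }k\}.
$$
We shall build a continuous family of convex polytopes $P_{\hb}$,
$\hb\in\KC$, such that $\Psi_k(P_{\hb})(h_k)>0$ whenever $\|h_k\|_k=1$.

The construction has parameters
$$
\sigma,\quad\eta,\quad M_{d-1},\ \dots,\ M_1,\ M_0,\quad\kappa,
$$
which will be fixed in this order, depending only on $n$ and $G$.
The $M_k$ are large integers and the others are small.
Constants $c$, $C$ and $O(\cdot)$ do not depend on the parameters,
while $c_{\eta}$ and $C_{\eta}$ may depend on $\eta$.
Every choice at a site is made for one site in each orbit and transported
by $G$.

\subsection{The solid and its boundary}

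Define $\theta$ by $\theta^{d+2}=\sigma^{3/2}$. We assume that
$\theta\leq1/20$ and $\eta\leq\theta/10$.

Let $U_0$ be a maximal $(\eta\delta/2)$-separated subset of $\SB$
containing the sites. Put $\beta=\eta\delta/(4n)$. For each $i$, choose
unit vectors $e_{i1},\dots,e_{in}$ forming a regular simplex centered at
$0$ in $p_i^{\perp}$. Let
$$
U=GU_0\cup\{p_i\cos\beta+e_{ij}\sin\beta\},\qquad
\gamma_0(x)=\max_{u\in U}u\cdot x,\qquad Q=\{\gamma_0\leq1\}.
$$
The facets of $Q$ project radially onto the Voronoi cells of $U$.
These cells have diameter at most $\eta\delta$, and at most $C_{\eta}$ of
them meet a given $R_i$. On $\SB$ we have $\gamma_0=\cos\dist(\cdot,U)$, so
\begin{align}\label{gamma0}
0\leq1-\gamma_0\leq\eta^2\delta^2,\qquad|\nabla\gamma_0|\leq\eta\delta
\quad\text{a.e.}
\end{align}
In the tangent plane at $p_i$, a point $u\in U$ with
$\dist(u,p_i)=\vartheta\in(0,\pi)$ gives a constraint at distance
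$\tan(\vartheta/2)$ from $p_i$. The $n$ added points cut out a regular
simplex $F_i$ with center $p_i$, inradius $\tan(\beta/2)$ and circumradius
$d\tan(\beta/2)<\eta\delta/4$. All other $u\neq p_i$ have
$\vartheta\geq\eta\delta/2$. Hence $F_i$ is a facet of $Q$.

Choose $p_i',p_i''\in\SB$ at distance $\delta/4$ from $p_i$, on opposite
sides of it. For $(p,\rho)=(p_i',\delta/20)$ and
$(p,\rho)=(p_i'',\theta\delta)$, respectively, let $\phi_i'$ and $\phi_i''$
be the function
$$
\phi(x)=\Bigl(\frac{p\cdot x}{\cos\rho}-\gamma_0(x)\Bigr)^{+}.
$$
Note that $\eta\delta\leq\rho/10$. Put $\vartheta=\dist(\cdot,p)$.
By \eqref{gamma0}, on $\SB$ we have $\phi=0$ for $\vartheta\geq2\rho$, and
$\phi\leq C\rho^2$ and $|\nabla\phi|\leq C\rho$. Further, $\phi\geq c\rho^2$
for $\vartheta\leq\rho/2$, and
$|\nabla\phi|\geq\sin\vartheta-\eta\delta\geq c\rho$ for
$\rho/2\leq\vartheta<\rho$. Thus
\begin{align}\label{caps}
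c\rho^{d+2}\leq\int_{\SB}\phi\leq C\rho^{d+2},\qquad
c\rho^{d+2}\leq\int_{\SB}|\nabla\phi|^2\leq C\rho^{d+2}.
\end{align}
The supports of $\phi_i'$ and $\phi_i''$ in $\SB$ lie in $R_i$.
All these supports and the radial projections of the $F_i$ are at mutual
distances greater than $\delta/10$.

For numbers $s_i',s_i''\in(0,1)$, put
$$
\gamma_s=\gamma_0+\sum s_i'\phi_i'+\sum s_i''\phi_i'',\qquad
Q_s=\{\gamma_s\leq1\},\qquad\psi=\gamma_s|_{\SB}-1.
$$
Then $|\psi|\leq C\delta^2$ and $|\nabla\psi|\leq C\delta$.

\begin{Lem}\label{fan}
The set $Q_s$ is a convex polytope, and the cones over its faces do not
depend on $s$. Each $F_i$ is a facet of $Q_s$. At most $C_{\eta}$ faces have
a radial projection meeting $R_i$, and these faces lie in $D_i$.
\end{Lem}
\begin{proof}
Near any $x\neq0$ we have $\gamma_s=(1-a)\gamma_0+a(\gamma_0+\phi)$, where
$a\in(0,1)$ and $\phi$ is one of the functions above. Both $\gamma_0$ and
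$\gamma_0+\phi$ are maxima of linear forms. So $\gamma_s$ is convex on every
segment missing $0$, and hence convex by continuity. It is linear near $x$
if and only if both $\gamma_0$ and $\gamma_0+\phi$ are. This condition does
not involve $s$, and it determines the cones over the facets, hence over all
faces. The cone over a facet of $Q$ meets the support of at most one $\phi$
away from $0$, so it is cut into at most two pieces; the cone over $F_i$ is
not affected. Finally, a face whose projection meets $R_i$ is an
intersection of facets with the same property. It has angular diameter at
most $\eta\delta$, and lies within $C\delta^2$ of $\SB$.
\end{proof}

\begin{Lem}\label{expansion}
For $h\in\EC_t^G$ with $\|h\|=1$, we have
$$
\Psi_n(Q_s)(h)=-\int_{\SB}\psi h+O(\kappa\delta^3),\qquad
\Psi_d(Q_s)(h)=\frac12\int_{\SB}|\nabla\psi|^2h+O(\kappa\delta^3).
$$
\end{Lem}
\begin{proof}
The radial function of $Q_s$ is $r=1/(1+\psi)=1-\psi+O(\delta^4)$.
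Put $h^{*}=|h|_i+|\partial h|_i$ on $R_i$. By Lemma \ref{MZ},
$\delta^4\int_{\SB}h^{*}\leq Ct\delta^4=C\kappa\delta^3$. Since
$\int_Bh=0$,
$$
\int_{Q_s}h\,dx=\int_{\SB}\int_1^{r(\omega)}h(a\omega)a^d\,da\,d\omega,
$$
and the inner integral is $-\psi h(\omega)+O(\delta^4h^{*})$.
This proves the first formula.

The area element of $\partial Q_s$ is
$r^d(1+|\nabla r|^2/r^2)^{1/2}d\omega
=r^d(1+\frac12|\nabla\psi|^2+O(\delta^4))d\omega$. Hence
$$
\int_{\partial Q_s}h\,d\mu_d=\int_{\SB}h(r\omega)r^d\,d\omega
+\frac12\int_{\SB}|\nabla\psi|^2h+O(\kappa\delta^3).
$$
Put $f=(E+d)h\in\EC_t$. As $\int_{\SB}h=0$ and $\int_Bf=0$, we have
$$
\int_{\SB}h(r\omega)r^d\,d\omega-\int_{Q_s}f\,dx
=\int_{\SB}\int_1^{r(\omega)}f(a\omega)a^{d-1}(1-a)\,da\,d\omega,
$$
and the inner integral is $O(\delta^4h^{*})$.
\end{proof}

For $\hb\in\KC$, let $Q_{\hb}=Q_s$ with
$$
s_i'=\sigma\,\chi(-h_n(p_i)),\qquad s_i''=\chi(h_d(p_i)).
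$$
This polytope is $G$-invariant. Its vertices move continuously along fixed
rays as $\hb$ varies.

\begin{Prop}\label{top}
For all $\hb\in\KC$ we have
\begin{align*}
\delta^{-2}\Psi_n(Q_{\hb})(h_n)&\geq c\sigma-C\sigma^{3/2}-C\eta-C\kappa
&&\text{if }\|h_n\|=1,\\
\delta^{-2}\Psi_d(Q_{\hb})(h_d)&\geq c\sigma^{3/2}-C\sigma^2-C\eta-C\kappa
&&\text{if }\|h_d\|=1.
\end{align*}
\end{Prop}
\begin{proof}
We use Lemma \ref{expansion}. In $-\int\psi h_n$, the term $\gamma_0-1$
contributes $O(\eta^2\delta^2)$. The terms $s_i''\phi_i''$ contribute
$O(\sigma^{3/2}\delta^2)$, by \eqref{caps} and Lemma \ref{MZ}. In the terms
$s_i'\phi_i'$ we may replace $h_n$ by $h_n(p_i)$, at a cost of
$C\delta^{d+2}\sum\osc_ih_n\leq C\kappa\delta^2$. Their sum is then at least
$\sigma\delta^2(c-C\kappa)$, by \eqref{caps} and by \eqref{bias} for $-h_n$.

Since the supports are disjoint, \eqref{gamma0} gives
$$
|\nabla\psi|^2=\sum(s_i')^2|\nabla\phi_i'|^2
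+\sum(s_i'')^2|\nabla\phi_i''|^2+O(\eta\delta^2).
$$
Integrate against $h_d$. The first sum contributes $O(\sigma^2\delta^2)$.
After replacing $h_d$ by $h_d(p_i)$ as before, the second contributes at
least $\delta^2(c\sigma^{3/2}-C\kappa)$, by \eqref{caps} and by \eqref{bias}
with $j=2$.
\end{proof}

We fix $\sigma$, and then $\eta$, so that both lower bounds are positive for
small $\kappa$.

\subsection{The lower skeleta}

To {\bf stack} a simplicial facet $F$ is to add a vertex $v$ and to replace
$F$ by the faces $\{v\}\cup F'$, where $F'$ runs over the proper subsets of
the vertex set of $F$. All other faces are kept. For the moment we place $v$
at a convex combination of the vertices of $F$, and allow vertices to
coincide. A face of dimension $k$ is then counted with the $k$-dimensional
volume of its convex hull, which may be zero. Coinciding faces are counted
with multiplicity.

Starting from $\partial Q_{\hb}$, we perform the following steps at each site.

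\medskip
\noindent{\it Step 1.} Let $\omega_i\in\SB$ be the endpoint at time $1$ of
the geodesic from $p_i$ with initial velocity
$$
\xi_i=\frac{\beta}{8}\,\frac{\nabla h_0(p_i)}{|\nabla h_0(p_i)|+\kappa}.
$$
Let $z_i\in F_i$ lie on the ray through $\omega_i$, and stack $F_i$ at
$z_i$. This gives facets $F_{i,0},\dots,F_{i,d}$ with the common vertex
$z_i$. The distance from $z_i$ to the center of $F_i$ is less than half the
inradius. So each $k$-face of these facets has volume between
$c_{\eta}\delta^k$ and $C\delta^k$.

\medskip
\noindent{\it Step 2.} For $0\leq k\leq d-1$, write
$F_{i,k}=[z_i,v_1,\dots,v_d]$ and put
$$
v_j'=z_i+\chi(h_k(p_i))(v_j-z_i)\quad(j\leq k),\qquad v_j'=z_i\quad(j>k).
$$
Starting with $F_{i,k}$, for $j=1,\dots,d$ in turn, stack the current facet
at $v_j'$ and pass to the new facet that omits $v_j$. The last facet has
vertices at $v_1',\dots,v_k'$, and its other vertices are at $z_i$.
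Its convex hull is the $k$-simplex $T_{i,k}=[z_i,v_1',\dots,v_k']$.

\medskip
\noindent{\it Step 3.} For $1\leq k\leq d-1$, stack this last facet $M_k$
times at $z_i$. Each time, pass to a new facet that omits an older vertex
located at $z_i$. Each of these stackings creates fewer than $2^n$ faces,
all inside $T_{i,k}$. Those of dimension greater than $k$ have volume zero.
Exactly one new $k$-face has positive volume, and it is a copy of $T_{i,k}$.

\medskip
\noindent{\it Step 4.} Let each vertex $v$ present so far divide a unit mass
equally among the sites nearest to $v/|v|$, and let $b_i$ be the mass
received by $p_i$. The $b_i$ are $G$-invariant. They do not depend on $\hb$,
by Lemma \ref{fan} and because $p_i$ is the only nearest site for points of
$F_i$. We have
$$
b_i\leq b:=C_{\eta}+M_1+\dots+M_{d-1}.
$$
Choose $\Lambda\in[M_0,2M_0]$ such that the sum of the numbers
$a_i=\Lambda w_i-b_i$ lies in $|G|\mathbb{Z}$; this is possible since
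$\sum w_i\geq|G|$ for small $\kappa$. Let $m_i$ be the integers of
Lemma \ref{weights} (2). We take $M_0\geq C(b+1)$ with $C$ large, so that
$cM_0\leq m_i\leq CM_0$. Treat the last facet for $k=0$ as in Step 3, with
$m_i$ stackings. All faces created in this step lie at the point $z_i$.

\medskip
Call the resulting complex $X_{\hb}$. Its combinatorial type does not depend
on $\hb$, and the coefficients of all the convex combinations used are
continuous in $\hb$. Define $\Psi_k(X_{\hb})$ for $k<d$ by integration over
the $k$-faces, and put $\Psi_k(X_{\hb})=\Psi_k(Q_{\hb})$ for $k=d,n$.
The latter is consistent with integration over the $d$-faces of $X_{\hb}$,
since stacking only subdivides a facet.

\begin{Prop}\label{lower}
For all $\hb\in\KC$ we have
\begin{align*}
\delta^{d-k}\Psi_k(X_{\hb})(h_k)
&\geq M_k(c_{\eta}-C\kappa)-C_{\eta}\Bigl(1+\sum_{j>k}M_j\Bigr)
\end{align*}
if $1\leq k\leq d-1$ and $\|h_k\|=1$, and
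$$
\delta^{d-1}\Psi_0(X_{\hb})(h_0)\geq M_0(c_{\eta}-C\kappa)-C(b+1)
$$
if $\|Lh_0\|=1$.
\end{Prop}
\begin{proof}
Let $1\leq k\leq d-1$. The volume of $T_{i,k}$ is
$\chi(h_k(p_i))^ky_i\delta^k$ with $c_{\eta}\leq y_i\leq C$.
By Lemma \ref{MZ} (1) and \eqref{bias},
$$
\sum_i\int_{T_{i,k}}h_k\,d\mu_k\geq\delta^{k-d}(c_{\eta}-C\kappa).
$$
Step 3 creates $M_k$ copies of each $T_{i,k}$. Any other $k$-face of
positive volume comes from $Q_{\hb}$, from Steps 1 and 2, or from Step 3
for an index $j>k$. These faces can be assigned to the sites, at most
$C_{\eta}(1+\sum_{j>k}M_j)$ to each, so that those assigned to $p_i$ lie in
$D_i$. Each has volume at most $C\delta^k$. The first estimate now follows
from $\sum|h_k|_i\leq C\delta^{-d}$.

Let $h=h_0$ and $\|Lh\|=1$. Then $\|h\|\leq C$ by \eqref{poincare}.
If $v$ is a vertex and $v/|v|\in R_i$, then
$$
|h(v)-h(v/|v|)|\leq C\delta^2|\partial h|_i,\qquad
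|h(v/|v|)-h(p_i)|\leq C\delta|Lh|_i.
$$
By Lemma \ref{MZ}, the sums of the right sides over $i$ are at most
$C\kappa\delta^{1-d}$ and $C\delta^{1-d}$, respectively. Hence
\begin{align}\label{vertices}
\Psi_0(X_{\hb})(h)\geq{}&\sum(b_i+m_i)h(p_i)
+\sum m_i\bigl(h(\omega_i)-h(p_i)\bigr)\\
&-C(b+M_0\kappa)\delta^{1-d}.\notag
\end{align}
Since $b_i+m_i=\Lambda w_i+(m_i-a_i)$, the first sum is $O(\delta^{1-d})$
by Lemma \ref{weights}. The geodesic from $p_i$ to $\omega_i$ is an integral
curve of a rotation field $\sum\alpha_{ab}L_{ab}$ with
$|\alpha|=|\xi_i|\leq\beta/8$. Therefore
$$
h(\omega_i)-h(p_i)\geq\xi_i\cdot\nabla h(p_i)-\tfrac{\beta}{8}\osc_iLh
\geq\tfrac{\beta}{8}\bigl(|Lh(p_i)|-\kappa-\osc_iLh\bigr).
$$
As $\beta=\eta\delta/(4n)$, Lemma \ref{MZ} shows that the second sum in
\eqref{vertices} is at least $M_0\delta^{1-d}(c_{\eta}-C\kappa)$.
\end{proof}

We fix $M_{d-1},\dots,M_1,M_0$ in this order, and finally $\kappa$, so that
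all lower bounds in Propositions \ref{top} and \ref{lower} are positive.
From here on, the parameters are absorbed into $c$ and $C$.
Each stacking adds fewer than $2^n$ faces, so $X_{\hb}$ has at most
$C\delta^{-d}\leq Ct^{d}$ faces.

\subsection{The fixed point}

\begin{Lem}\label{convexify}
For every $\epsilon>0$ there are $G$-invariant convex polytopes $P_{\hb}$,
$\hb\in\KC$, whose boundaries have the combinatorial type of $X_{\hb}$.
Their vertices depend continuously on $\hb$ and lie within $\epsilon$ of
those of $X_{\hb}$, and the vertices of $Q_{\hb}$ are not moved.
\end{Lem}
\begin{proof}
Move the coefficients of each convex combination slightly toward
$(1/n,\dots,1/n)$, so that they become positive. Then carry out the
stackings in order, one $G$-orbit at a time. Suppose that a convex polytope
has been obtained so far. The prescribed combination $v$ of its vertices
lies in the relative interior of the facet to be stacked. Place the new
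vertex at $(1+\epsilon')v$. For small $\epsilon'>0$, this point is beyond
that facet and beneath all others, so the convex hull realizes the stacking
\cite[Sect.~5.2]{Gru}. As $\epsilon'\to0$, the hyperplanes of the new facets
tend to that of the old one. Hence the same $\epsilon'$ can be used for all
facets in an orbit. By compactness of $\KC$, it can be chosen independently
of $\hb$. There are finitely many steps, so the total displacement can be
made smaller than $\epsilon$.
\end{proof}

The integral of a polynomial over a simplex depends continuously on the
vertices, also when the simplex degenerates. Every face of $P_{\hb}$ is a
simplex or a face of $Q_{\hb}$, and the latter can be triangulated
independently of $\hb$. Thus $\Psi_k(P_{\hb})$ and $\Psi_k(X_{\hb})$ are
continuous in $\hb$, and $\Psi_k(P_{\hb})\to\Psi_k(X_{\hb})$ uniformly as
$\epsilon\to0$. For $k=n$ this follows from the Hausdorff convergence
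$P_{\hb}\to Q_{\hb}$. By Propositions \ref{top} and \ref{lower} and
compactness, we can fix $\epsilon<\delta^2$ and $\epsilon_0>0$ such that
\begin{align}\label{outward}
\Psi_k(P_{\hb})(h_k)\geq\epsilon_0\qquad
\text{whenever }\hb\in\KC\text{ and }\|h_k\|_k=1.
\end{align}

\begin{Them}\label{moments}
Let $t\geq1$. For all sufficiently small linear functionals
$\ell_0,\dots,\ell_n$ on $\EC_t^G$, there is a $G$-invariant convex polytope
$P$ such that
$$
\int_{P(k)}h\,d\mu_k=\ell_k(h)\qquad(h\in\EC_t^G,\ 0\leq k\leq n).
$$
It has at most $Ct^{n-1}$ faces, and its Hausdorff distance from $B$ is at
most $Ct^{-2}$.
\end{Them}
\begin{proof}
Put $\ell_k'=\ell_k$ for $k\neq d$ and
$\ell_d'=\ell_d-\ell_n\circ(E+d)$. We have to solve
$\Psi_k(P_{\hb})=\ell_k'$ for all $k$. Represent $\Psi_k(P_{\hb})-\ell_k'$
by $f_k(\hb)\in\EC_t^G$ through the inner product. If the $\ell_k$ are
small, then \eqref{outward} gives $\langle f_k(\hb),h_k\rangle>0$ whenever
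$\|h_k\|_k=1$.

Let $\pi_k$ be the nearest point projection, for the inner product, onto the
convex set $\{\|h\|_k\leq1\}$. By Brouwer's theorem, the map
$\hb\mapsto(\pi_k(h_k-f_k(\hb)))_k$ has a fixed point $\hb\in\KC$.
At this point,
$$
\langle f_k(\hb),h-h_k\rangle\geq0\qquad\text{for all $h$ with }\|h\|_k\leq1.
$$
Taking $h=0$ shows that $\|h_k\|_k<1$. So $h_k$ is an interior point, and
$f_k(\hb)=0$. The polytope $P_{\hb}$ has the required properties.
\end{proof}

\begin{Them}\label{classification}
Let $H_0,\dots,H_n$ be subspaces of $\Harm$. There is a $G$-invariant convex
polytope $P$ with $\HC_{P(k)}=H_k$ for all $k$ if and only if every $H_k$ is
$G$-admissible. If all elements of the $H_k$ have degree less than $t$,
where $t\geq2$, then $P$ can be chosen with at most $Ct^{n-1}$ faces and
within Hausdorff distance $Ct^{-2}$ of $B$.
\end{Them}
\begin{proof}
Necessity is Lemma \ref{necessary}. Conversely, apply Theorem \ref{moments}
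to small positive multiples of the functionals that Lemma \ref{reduction}
attaches to $H_0,\dots,H_n$, and use \eqref{pde}.
\end{proof}

\section{Applications}

\subsection{Exhaustion of the harmonic polynomials}

\begin{Them}\label{exhaustion}
For every $n\geq2$ and every finite $G\subset O(n)$, there are $G$-invariant
convex polytopes $P_1,P_2,\dots$ and spaces
$H_1\subseteq H_2\subseteq\cdots$ such that:
\begin{enumerate}
\item[$(1)$] $\HC_{P_t(k)}=H_t$ for $k=0,\dots,n$,
\item[$(2)$] $\Harm_{\leq t}\subseteq H_t\subseteq\Harm$, so that
$\bigcup_tH_t=\Harm$,
\item[$(3)$] $P_t$ has at most $Ct^{n-1}$ faces,
\item[$(4)$] the Hausdorff distance between $P_t$ and $B$ is at most $Ct^{-2}$.
\end{enumerate}
\end{Them}
\begin{proof}
We choose invariant forms $u_j$ of degree $3|G|j$, $j\geq1$, such that $q$
together with any $n-1$ or fewer consecutive $u_j$ is a regular sequence.
Suppose that $u_1,\dots,u_{j-1}$ have been chosen. The form $u_j$ must avoid
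the associated primes of finitely many complete intersections of codimension
less than $n$. No such prime $\mathfrak{p}$ contains $S_1$. Hence there is
$l\in S_1$ with $gl\notin\mathfrak{p}$ for all $g\in G$, and then
$\prod_g(gl)^{3j}\notin\mathfrak{p}$. So each of these primes meets
$S^G_{3|G|j}$ in a proper subspace, and $u_j$ exists.

Put $H_t=(q,u_t,u_{t+1},\dots)^{\perp}$. These spaces increase and satisfy
$(2)$. The ideal contains the complete intersection
$(q,u_t,\dots,u_{t+n-2})$, which contains all forms of degree at least $Ct$.
Thus $H_t$ is $G$-admissible, and its elements have degree less than $Ct$.
Apply Theorem \ref{classification} with all $n+1$ spaces equal to $H_t$.
\end{proof}

\subsection{Spaces that need not be harmonic}

\begin{Them}\label{general}
Let $0\leq k\leq n$. A subspace $H\subset S$ equals $\HC_{P(k)}$ for some
polytope $P$ if and only if it is finite-dimensional and
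$H=(g_1,g_2,\dots)^{\perp}$, where $g_m\in S_m$ and $g_2$ is positive
definite. If $k\neq n-1$ or $H\subseteq\Harm$, then $P$ can be chosen convex.
\end{Them}
\begin{proof}
Necessity follows from \eqref{pde}. For the converse, let $G$ be trivial.
If $H\subseteq\Harm$, we can replace $g_2$ by $q$ as in
Lemma \ref{necessary}, and Theorem \ref{classification} applies.

In general, write $g_2(x)=|A^{T}x|^2$ with $A$ invertible, and
$g_m(x)=g_m'(A^{T}x)$. Then $H'=(g_1',g_2',\dots)^{\perp}$ is admissible.
Let $\mu_k^A$ be the $k$-dimensional volume for the norm $|Ay|$.
If $\tau_m'$ are the forms of $\mu_k^A$ on $P'(k)$, then the forms of
$\mu_k$ on $(AP')(k)$ are $\tau_m'(A^{T}x)$. By Lemma \ref{reduction}, it is
enough to realize every small functional on $\EC_t$ as
$h\mapsto\int_{P'(k)}h\,d\mu_k^A$.

For $k=0$ and $k=n$, the measure $\mu_k^A$ is a constant multiple of
$\mu_k$, so Theorem \ref{moments} does this. Let $1\leq k\leq d-1$.
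On each face, $\mu_k^A$ is $\mu_k$ times a constant, which depends
continuously on the direction of the face and lies between two positive
bounds. Hence Proposition \ref{lower}, and with it Theorem \ref{moments},
holds for $\mu_k^A$ with constants depending on $A$.

For $k=d$, let $P'$ be the disjoint union of the cubes
$p_i+\epsilon a_i^{1/d}[-1,1]^n$, with $\epsilon>0$ small and $a=(a_i)$ near
$w=(w_i)$. The functional $h\mapsto\epsilon^{-d}\int_{P'(d)}h\,d\mu_d^A$
extends smoothly in $(\epsilon,a)$ to $\epsilon=0$, where it is a positive
multiple of $h\mapsto\sum a_ih(p_i)$. This linear map of $a$ is surjective
by Lemma \ref{MZ} (2), and vanishes at $w$ by Lemma \ref{weights} (1).
By the implicit function theorem, for small fixed $\epsilon>0$ the
functionals obtained fill a neighborhood of $0$.
\end{proof}

\subsection{Reflection groups}

Let $W\subset O(n)$ be an irreducible finite reflection group, and $\Delta$
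the product of linear forms defining its reflecting hyperplanes.
Let $f_1,\dots,f_n$ be a homogeneous canonical system, with $f_1$ a multiple
of $q$. By Steinberg \cite{Ste}, the space of $W$-harmonic polynomials is
$\RB[\partial]\Delta=(f_1,\dots,f_n)^{\perp}$. The degrees of the $f_i$ are
distinct unless $W$ has type $D_n$ with $n\geq4$ even.

\begin{Cor}
We have the following:
\begin{enumerate}
\item[$(1)$] Suppose that the degrees are distinct. For every
$J\subseteq\{0,\dots,n\}$ and every $N$, there is a $W$-invariant convex
polytope with $\HC_{P(k)}=\RB[\partial]\Delta$ for $k\in J$ and
$\dim\HC_{P(k)}>N$ for $k\notin J$.
\item[$(2)$] In type $D_n$ with $n\geq4$ even, no polytope satisfies
$\HC_{P(k)}=\RB[\partial]\Delta$ for any $k$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) The space $\RB[\partial]\Delta$ is $W$-admissible. Use it for $k\in J$
in Theorem \ref{classification}. For $k\notin J$, use a large space $H_t$
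from Theorem \ref{exhaustion}.

(2) The ideal $(f_1,\dots,f_n)$ has two minimal generators of degree $n$,
whereas $I(\mu_k)$ has at most one in each degree.
\end{proof}

The invariants $f_2,\dots,f_n$ of a canonical system are harmonic. So in
case $(1)$ they are exactly the nonzero forms $Y_m$ of
Lemma \ref{reduction}, and the formulas of \cite{NT} give the moments to be
prescribed. This includes the types $E_6$, $E_7$ and $E_8$.

\section{Optimality}

In this section, constants depend only on $n$. For $t\geq1$ and $e\in\SB$,
put $m=\lfloor t/n\rfloor+1$ and $\vartheta=\dist(\cdot,e)$. The function
$(\sin(m\vartheta/2)/\sin(\vartheta/2))^{2n}$ is a polynomial of degree at
most $t$ in $\cos\vartheta$. It is at most $\min(m,\pi/\vartheta)^{2n}$, and
at least $cm^{2n}$ for $\vartheta\leq1/m$. Normalize it to have integral $1$
over $\SB$, and let $J_e\in\Harm_{\leq t}$ be its harmonic extension.
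This Jackson kernel satisfies
\begin{align}\label{jackson}
J_e\geq0\ \text{on }B,\quad J_e(0)=1/|\SB|,\quad J_e(e)\geq ct^d,\quad
\int_{\SB}\vartheta^2J_e\leq Ct^{-2}.
\end{align}

Let $\mathcal{C}_t$ be the class of convex bodies $K$ with
$\max_{K}|x|=1$ and $\int_Kh\,dx=0$ for all $h\in\EC_t$. Such a body has its
centroid at $0$. Let $\gamma$ be its gauge, and put
$\psi=\gamma|_{\SB}-1\geq0$ and $\varepsilon(K)=\max\psi$.
Then $(1-\varepsilon(K))B\subseteq K\subseteq B$ if $\varepsilon(K)\leq1$.

\begin{Lem}\label{local}
There are $c_1,C_1>0$ such that $K\in\mathcal{C}_t$ and
$t\varepsilon(K)\leq c_1$ imply $\varepsilon(K)\leq C_1t^{-2}$.
\end{Lem}
\begin{proof}
Write $\varepsilon=\varepsilon(K)$ and assume $c_1\leq\frac12$.
The number $\lambda=\int_{B\setminus K}J_e\,dx=|B\setminus K|\,J_e(0)$ does
not depend on $e$. By Lemma \ref{bernstein},
$\|a^dJ_e(a\,\cdot)-J_e\|\leq Ct(1-a)$ for $\frac12\leq a\leq1$.
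The radial function of $K$ is $1-\psi+O(\varepsilon^2)$ and is at least
$1-\varepsilon$. Polar coordinates therefore give
\begin{align}\label{flat}
\Bigl|\int_{\SB}\psi J_e-\lambda\Bigr|\leq Ct\varepsilon^2\qquad(e\in\SB).
\end{align}

Suppose $\psi(e)=\varepsilon$. By symmetry and \eqref{jackson},
$\int_{\SB}\omega J_e(\omega)\,d\omega=ae$ with $1-Ct^{-2}\leq a\leq1$.
Jensen's inequality for $\gamma$ gives
$a(1+\varepsilon)\leq1+\int\psi J_e$. Thus
$\int\psi J_e\geq\varepsilon-Ct^{-2}$.

Suppose instead $\psi(e)=0$; such a point exists. For $\omega\in\SB$ with
$\vartheta\leq1$, we have $(2\cos\vartheta)\,\omega=e+\omega'$ with
$\omega'\in\SB$. By convexity,
$1+\psi(\omega)\leq(2+\varepsilon)/(2\cos\vartheta)$. Hence
$\psi\leq\varepsilon/2+C\vartheta^2$, and this is trivial for
$\vartheta\geq1$. Thus $\int\psi J_e\leq\varepsilon/2+Ct^{-2}$.

Comparing the two cases by \eqref{flat}, we get
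$\varepsilon/2\leq Ct^{-2}+Ct\varepsilon^2$. For small $c_1$ the last term
is at most $\varepsilon/4$.
\end{proof}

\begin{Lem}\label{compact}
We have $\sup_{K\in\mathcal{C}_t}\varepsilon(K)\to0$ as $t\to\infty$.
\end{Lem}
\begin{proof}
Let $K\in\mathcal{C}_t$ with $t\geq2$, and take $e\in K\cap\SB$.
On $\frac34e+\frac14K\subset K$ we have $x\cdot e\geq\frac12$, so the mean
of $(x\cdot e)^2$ over $K$ is at least $4^{-n-1}$. The mean of
$(x\cdot\xi)^2$ is the same for all unit vectors $\xi$, because the
difference of two such squares is harmonic. So $K$ has width at least
$2^{-n-1}$ in every direction.

Consequently, a Hausdorff limit $K$ of bodies $K_j\in\mathcal{C}_{t_j}$ with
$t_j\to\infty$ is a convex body, and it belongs to every $\mathcal{C}_t$.
Let $f$ be harmonic and integrable in the interior of $K$. For $0<a<1$, the
function $f(ax)$ is harmonic near $K$. Since the complement of $K$ is
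connected, it is a uniform limit of harmonic polynomials on $K$, by Walsh's
approximation theorem \cite[Sect.~2.6]{AG}. Letting $a\to1$, we get
$\int_Kf=|K|f(0)$. By Kuran \cite{Kur}, a domain of finite volume on which
this holds for all integrable harmonic $f$ is a ball centered at $0$.
Thus $K=B$, and the lemma follows from Blaschke's selection theorem.
\end{proof}

\begin{Them}\label{optimal}
Let $t\geq1$. Then we have the following:
\begin{enumerate}
\item[$(1)$] Every $K\in\mathcal{C}_t$ lies within Hausdorff distance
$Ct^{-2}$ of $B$.
\item[$(2)$] A convex polytope with $\Harm_{\leq t}\subseteq\HC_{P(n)}$ has
at least $ct^{n-1}$ vertices and at least $ct^{n-1}$ facets.
\item[$(3)$] A polytope with $\Harm_{\leq t}\subseteq\HC_{P(0)}$ has at
least $ct^{n-1}$ vertices.
\end{enumerate}
The exponents cannot be improved.
\end{Them}
\begin{proof}
(1) Since $0\in K\subseteq B$, we may assume that $t$ is large.
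By Lemma \ref{compact}, $\varepsilon=\varepsilon(K)$ is then less than
$\min(c_1,c_1^2/(4C_1))$. Suppose $t\varepsilon>c_1$. The integer
$t'=\lfloor c_1/\varepsilon\rfloor$ lies between $c_1/(2\varepsilon)$ and
$t$, and $K\in\mathcal{C}_{t'}$. Lemma \ref{local} gives
$\varepsilon\leq4C_1\varepsilon^2/c_1^2$, a contradiction. Hence
$t\varepsilon\leq c_1$, and $\varepsilon\leq C_1t^{-2}$ by the same lemma.

(2) After a dilation, $P\in\mathcal{C}_t$. We may again assume that $t$ is
large. If $(1-\varepsilon)B\subseteq P\subseteq B$, then for each
$\omega\in\SB$ some vertex satisfies $v\cdot\omega\geq1-\varepsilon$.
So the caps of radius $C\sqrt{\varepsilon}$ around the directions of the
vertices cover $\SB$, and there are at least $c\varepsilon^{-d/2}$ vertices.
By (1) this is at least $ct^d$. The same argument for the polar polytope
bounds the number of facets.

(3) This is the linear programming argument for designs \cite{DGS}.
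After a dilation, $P\subseteq B$ and some vertex $e$ lies on $\SB$.
If there are $N$ vertices $v$, then \eqref{jackson} gives
$N/|\SB|=\sum_vJ_e(v)\geq J_e(e)\geq ct^d$.

The polytopes of Theorem \ref{exhaustion} show that (2) and (3) are sharp.
They have at most $Ct^d$ vertices, so by the covering argument in (2) their
dilates in $\mathcal{C}_t$ are at distance at least $ct^{-2}$ from $B$.
Hence (1) is sharp too.
\end{proof}

\begin{flushleft}
{\it Remark.} Two points are not settled here. For $k=n-1$ and
$H\not\subseteq\Harm$, we do not know whether the polytope in
Theorem \ref{general} can be chosen convex. For a single $k$ with $0<k<n$,
we have not proved a lower bound of order $t^{n-1}$.
\end{flushleft}

\end{document}
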